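\documentclass{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{maintheorem}[equation]{Main Theorem}
\newtheorem{technical}[equation]{Main Technical Theorem}
\newtheorem{conjecture}[equation]{Conjecture}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[equation]{Remark}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\Fb}{\overline{\mathbb F}_p}
\newcommand{\cO}{\mathcal O}
\newcommand{\cL}{\mathcal L}
\newcommand{\ee}{\mathrm e}
\DeclareMathOperator{\df}{def}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\lcm}{lcm}

\title[Schneider's conjecture for most primes]{The cyclotomic trace map and\\ Schneider's conjecture for most primes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

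\begin{abstract}
Fix an odd degree, and consider all abelian number fields unramified outside a given finite set. We prove that the kernel of the map from the algebraic $K$-theory of their rings of integers to $p$-adic $K$-theory has rank bounded independently of the field and of~$p$, provided that $p$ avoids a set of primes of arbitrarily small density. The same holds modulo~$p$. In every degree congruent to $3$ modulo~$4$ this gives explicit fields that satisfy Schneider's conjecture for more than $99\%$ of all primes. We also verify the arithmetic assumption of L\"uck, Reich, Rognes, and Varisco for almost all characters of almost all prime conductors. The proof combines Stickelberger's theorem, the method of Washington and Sinnott, and an interpolation determinant.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $F$ be a number field with ring of integers $\cO_F$, and let $p$ be a prime. The part of $K_t(\cO_F)$ that the cyclotomic trace detects at~$p$ is governed by the map
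\begin{equation}\label{eq:beta}
\beta\colon K_t(\cO_F;\Z_p)\longrightarrow K_t(\Z_p\otimes\cO_F;\Z_p),
\end{equation}
whose target is the $p$-adic topological cyclic homology of $\cO_F$ by~\cite{HM}. L\"uck, Reich, Rognes, and Varisco~\cite{LRRV} used these maps, for cyclotomic fields, to prove that the Farrell-Jones assembly map for the connective $K$-theory of many group rings is rationally injective. The injectivity of $\beta$ that they needed remained an assumption.

For fixed $F$ and $t\ge3$ such that $K_t(\cO_F)$ is infinite, it has been very hard to show that $\beta$ is rationally injective even for infinitely many~$p$. As far as we know, the only such case in the literature is $F=\Q$, $t=5$, and it dates from this month; see Section~\ref{DISCUSSION}. One consequence of our results is a supply of fields for which $\beta$ is injective at most primes.

\begin{theorem}\label{concrete}
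Let $F_n=\Q(\zeta-\zeta^{-1})$, where $\zeta$ is a primitive $2^{n+2}$-th root of unity. Let $t\ge3$ with $t\equiv3\pmod 4$, and let $\varepsilon>0$. There are an integer $n_0$ and a set of primes of lower density at least $1-\varepsilon$ such that, for every $p$ in this set and every $n\ge n_0$, the map $\beta$ for $F_n$ and $t$ is split injective.
\end{theorem}

Here $K_t(\cO_{F_n})$ has rank $2^{n-1}$. The theorem establishes cases of the following conjecture, which goes back to~\cite{Schneider}. We use the formulation of~\cite[Section~2]{LRRV}.

\begin{conjecture}[The Schneider Conjecture]\label{schneider}
For every number field $F$, every prime $p$, and every $t\ge2$, the map $\beta\otimes\Q$ is injective.
\end{conjecture}

Only odd degrees matter, and from now on $t=2k-1$ with $k\ge1$. Define the \emph{defect}
\[
\df_t(F,p)=\dim_{\F_p}\ker(\beta\otimes\F_p).
\]
Suppose that $p>k+1$ and that $p$ is unramified in~$F$. Then the defect is an upper bound for the rank of $\ker\beta$, and it is zero exactly when $\beta$ is split injective (Lemma~\ref{free}).

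\begin{maintheorem}\label{main}
Let $S$ be a finite set of primes. There are constants $C,\delta>0$, depending only on~$S$, with the following property. For every odd $t\ge1$ and every $D\ge1$, the set of primes $p$ such that
\[
\df_t(F,p)\ge D
\]
for some abelian number field $F$ unramified at the finite primes outside~$S$ has upper density at most $C\,t^{1/3}D^{-\delta}$.
\end{maintheorem}

The exceptional set of primes is the same for all the fields. For example, fix $t$ and a prime~$\ell$. The rank of $K_t(\Z[\zeta_{\ell^n}])$ grows like~$\ell^n$, while for $99\%$ of all primes~$p$ the rank of $\ker\beta$ stays below a constant that depends neither on $n$ nor on~$p$. It also follows that, for any function $\varphi(p)\to\infty$, the primes $p$ with $\df_t(F,p)<\varphi(p)$ for all $F$ as in the theorem have density one.

The assumption made in~\cite{LRRV}, called Assumption~B there, involves all primes at once. It says that
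\begin{equation}\label{eq:B}
K_t(\Z[\zeta_c])\otimes\Q\longrightarrow
\Bigl(\prod_pK_t(\Z_p\otimes\Z[\zeta_c];\Z_p)\Bigr)\otimes\Q
\end{equation}
is injective. If $c$ is an odd prime and $t\ge3$ is odd, the source has dimension $(c-1)/2$. We show that the assumption holds asymptotically.

\begin{theorem}\label{assumptionB}
Fix an odd $t\ge3$. For all primes $c$ outside a set of density zero, the kernel of~\eqref{eq:B} has dimension at most $c/(\log c)^{1/10}$.
\end{theorem}

All three theorems rest on a statement about harmonic sums. Let $p>k+1$ be a prime. For $x\in\Z_{(p)}$ let $\langle x\rangle\in\{0,\dots,p-1\}$ be its residue modulo~$p$, and define elements of $\F_p$ by
\[
h_p(x)=\sum_{i=1}^{\langle x\rangle}i^{-k},
\qquad
\kappa_p(x)=h_p\bigl(x-\lceil x\rceil\bigr).
\]
Thus $h_p(x)$ depends only on $x$ modulo $p\Z_{(p)}$, and $\kappa_p(x)$ only on $x$ modulo~$\Z$.

Let $c\ge3$, and let $K$ be a number field. A \emph{relation of level~$c$} is a nonzero function $w\colon(\Z/c)^\times\to K$ whose nonzero values are roots of unity and which satisfies $w(-g)=(-1)^{k-1}w(g)$. We say that $w$ \emph{holds at}~$p$ if $p>k+1$, $p\nmid c$, and there is a ring homomorphism $\pi\colon\cO_K\to\Fb$ such that
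\begin{equation}\label{eq:relation}
\sum_g\pi(w(g))\,\kappa_p(gx)=0
\qquad\text{for all }x\in\tfrac1c\Z/\Z.
\end{equation}

\begin{technical}\label{technical}
Let $w$ be a relation of level $c$ with values in~$K$, and let $s$ be the size of its support. Let $b$ be a divisor of~$c$, and suppose that the support lies in at most $r$ residue classes modulo~$b$. Put $B=b^{1/r}/s$.
\begin{enumerate}
\item[(i)] The relation $w$ holds at no prime $p<B$.
\item[(ii)] There is an absolute constant $C_0$ such that, for every $X>16kb^3$,
\[
\sum_{\substack{p\le X\\ w\text{ holds at }p}}\log p
\;\le\;C_0\,[K:\Q]\Bigl(\frac{k\log c}{B}\Bigr)^{1/3}X.
\]
\end{enumerate}
\end{technical}

These results fall short of Conjecture~\ref{schneider}, and they do not prove Assumption~B for all~$c$. In particular, they do not make the assembly theorem of~\cite{LRRV} unconditional. Remark~\ref{limitation} describes what is missing.

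\section{Discussion of earlier work}\label{DISCUSSION}

Conjecture~\ref{schneider} has three parameters: the degree, the field, and the prime. Earlier results let one of them vary.

\emph{The degree.} For fixed $F$ and a fixed odd~$p$, Schneider~\cite{Schneider} proved the conjecture for all but finitely many~$t$; see \cite[Section~18]{LRRV}.

\emph{The field.} Washington~\cite{W78} proved that the $p$-part of the class number is bounded in the cyclotomic $\Z_\ell$-extension of an abelian field, for $\ell\ne p$. Friedman~\cite{Friedman} extended this to several primes~$\ell$ at once. Applied to a base field containing~$\zeta_p$, their theorems bound the defect in such towers for each fixed large~$p$, with a bound depending on~$p$. The new feature of Theorem~\ref{main} is that the bound is independent of~$p$. We use Washington's idea of passing to a Frobenius orbit of characters. Part~(i) of Theorem~\ref{technical} is a quantitative form of Sinnott's proof~\cite{Sinnott} of Washington's theorem.

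\emph{The prime.} For $F=\Q$ and odd $k\ge3$, the conjecture holds at every $p>k+1$ that does not divide the Bernoulli number $B_{p-k}$. As recently as April 2026 there was no odd $k\ge3$ for which infinitely many such primes were known; see \cite[Section~5]{MS}. Matsusaka~\cite{Matsusaka} then proved that there are infinitely many for at least one of $k=3$ and $k=5$. His determinant method was used in~\cite{note} to settle $k=3$, and to prove that there are infinitely many non-Wieferich primes. These are the closest results to ours. They concern the field~$\Q$ in low degree, which our method does not reach. Ours apply in every odd degree, to all characters of large conductor simultaneously, and to sets of primes of density close to one.

For $t=1$ and abelian~$F$, the map $\beta\otimes\Q$ is injective for all~$p$ by Brumer's theorem; see \cite[Section~2]{LRRV}. Injectivity modulo~$p$ is a condition of Wieferich type on the units of~$F$, and Gras's conjecture on $p$-rationality~\cite{Gras} predicts it for all large~$p$. The case $t=1$ of Theorem~\ref{main} is an unconditional step in that direction.

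The proof of part~(ii) of Theorem~\ref{technical} uses the principle that a slowly growing sequence cannot be periodic modulo many primes unless it is very special. This principle comes from the work of Hall~\cite{Hall}, Ruzsa~\cite{Ruzsa}, and Perelli and Zannier~\cite{PZ} on pseudo-polynomials. We implement it with an interpolation determinant in the sense of Laurent~\cite{Laurent}. A difference equation gives the nonvanishing of the determinant, as it does for the Hankel determinants in~\cite{FLSZ}.

\section{Strategy of the proof and outline}\label{STRATEGY}

Let $p>k+1$, and let $\chi$ be a primitive Dirichlet character with values in~$\Fb$, of conductor $c>1$ prime to~$p$. Define
\[
\cL_p(\chi)=\sum_{g\in(\Z/c)^\times}\chi(g)\,\kappa_p(g/c)\in\Fb.
\]
We say that $\chi$ has the \emph{right parity} if $\chi(-1)=(-1)^{k-1}$. An \emph{$S$-number} is a positive integer all of whose prime factors lie in~$S$. The proof of Theorem~\ref{main} divides into the following two results.

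\begin{theorem}[Detection Theorem]\label{detection}
Let $F$ be an abelian number field. Assume that $p>k+1$, that $p$ is unramified in~$F$, and that $p\nmid[F:\Q]$. Then $\ker(\beta\otimes\Fb)$ is a direct sum of distinct characters of $\Gal(F/\Q)$ of the right parity. Each nontrivial character $\chi$ that occurs satisfies $\cL_p(\chi)=0$.
\end{theorem}

\begin{theorem}[Nonvanishing Theorem]\label{nonvanishing}
Let $S$ be a finite set of primes. For $y\ge2$ let $\mathcal E(y)$ be the set of primes $p$ such that $\cL_p(\chi)=0$ for some primitive character $\chi$ of the right parity whose conductor is an $S$-number $c\ge y$. There are $C_1,\delta_1>0$, depending only on~$S$, such that $\mathcal E(y)$ has upper density at most $C_1k^{1/3}y^{-\delta_1}$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{main}]
We may assume that $D\ge4$. Suppose that $p>k+1$ and that $p$ does not divide $2\prod_{\ell\in S}\ell(\ell-1)$. Then Theorem~\ref{detection} applies to every field $F$ under consideration. If $\df_t(F,p)\ge D$, at least $D$ distinct characters occur in the kernel. There are fewer than $D$ primitive characters of conductor less than~$\sqrt D$. Hence $p\in\mathcal E(\sqrt D)$, and Theorem~\ref{nonvanishing} applies.
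\end{proof}

\begin{proof}[Proof of Theorem~\ref{concrete}]
The field $F_n$ is the fixed field of $-1+2^{n+1}\in(\Z/2^{n+2})^\times$. Its odd characters are therefore nontrivial on $1+2^{n+1}$, and so have conductor $2^{n+2}$. As $k$ is even, the right parity is odd. Take $S=\{2\}$. If $p>k+1$ and $p\notin\mathcal E(2^{n_0+2})$, Theorem~\ref{detection} gives $\df_t(F_n,p)=0$ for all $n\ge n_0$. Now use Lemma~\ref{free}, and choose $n_0$ by Theorem~\ref{nonvanishing}.
\end{proof}

Theorem~\ref{detection} follows from Stickelberger's theorem and is proved in Section~\ref{DETECTION}. Theorem~\ref{nonvanishing} is deduced from Theorem~\ref{technical} in Section~\ref{NONVANISHING}. The link is that the vanishing of $\cL_p(\chi)$ spreads to the Frobenius orbit of~$\chi$, and for most~$p$ this orbit is so large that it forces a relation with small support.

Theorem~\ref{technical} is proved in Sections~\ref{HARMONIC} to~\ref{DETERMINANT}. To a relation $w$ we attach a sequence $E(1),E(2),\dots$ in~$K$ that does not depend on~$p$. It has three properties.
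\begin{itemize}
\item If $w$ holds at $p$, then $E(z)$ modulo a prime above $p$ depends only on $z$ modulo~$p$, apart from a few~$z$.
\item The logarithmic height of $E(z)$ grows only like $(k\log c/B)\,z$.
\item The points $(z,E(z))$ lie on no curve of small degree.
\end{itemize}
The last two properties give a nonzero determinant of small size. The first makes it highly divisible by each prime at which $w$ holds. Theorem~\ref{assumptionB} is proved in Section~\ref{PRIME}.

\begin{remark}[Limitation of the method]\label{limitation}
Part~(ii) of Theorem~\ref{technical} is empty unless $B$ is large compared with $k\log c$. This excludes characters of small conductor, which is why a bounded defect remains in Theorem~\ref{main}. It also excludes quadratic characters of large prime conductor, since their vanishing gives only a relation supported on all of $(\Z/c)^\times$. A proof of Assumption~B for all~$c$ would have to treat both kinds.
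\end{remark}

\section{Conventions}

The letters $p$, $q$, $\ell$ denote primes. The upper density of a set $\mathcal P$ of primes is taken relative to the set of all primes. By the prime number theorem it equals
\[
\limsup_{X\to\infty}\frac1X\sum_{p\in\mathcal P,\ p\le X}\log p.
\]
We use Chebyshev's estimates freely, including $\lcm(1,\dots,m)\le4^m$. We write $v_q$ for the $q$-adic valuation, $\phi$ for Euler's function, and $\mu_m$ for the $m$-th roots of unity. Characters of $\Gal(F/\Q)$, for $F$ abelian, are identified with primitive Dirichlet characters. Constants implied by $\ll$ are absolute, and those implied by $\ll_S$ depend only on~$S$.

\section{Harmonic sums and simultaneous approximation}\label{HARMONIC}

Since $p>k+1$, we have $\sum_{i=1}^{p-1}i^{-k}=0$ in~$\F_p$. Therefore
\begin{equation}\label{eq:difference}
h_p(x)-h_p(x-1)=
\begin{cases}x^{-k}&\text{if }x\not\equiv0\pmod p,\\0&\text{if }x\equiv0\pmod p.\end{cases}
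\end{equation}
The substitution $i\mapsto p-i$ gives $h_p(-1-x)=(-1)^{k-1}h_p(x)$. As $\kappa_p(0)=0$, it follows that
\begin{equation}\label{eq:parity}
\kappa_p(-x)=(-1)^{k-1}\kappa_p(x).
\end{equation}

\begin{lemma}\label{dirichlet}
Let $w,s,b,r,B$ be as in Theorem~\ref{technical}, and assume that $B>2$. There are an integer~$u$, a subset $\Gamma$ of the support of $w$ that contains exactly one element of each pair $\{g,-g\}$ in the support, and positive integers $a_g$ for $g\in\Gamma$, such that
\[
a_g\equiv ug\pmod b,
\qquad
A:=\sum_{g\in\Gamma}a_g\le b/B.
\]
\end{lemma}

\begin{proof}
The support is stable under $g\mapsto-g$, so $s\ge2$ and $b^{1/r}>4$. Put $Q=\lceil b^{1/r}\rceil-1$. Then $Q\ge3$, $Q\ge b^{1/r}/2$, and $Q^r<b$. By Dirichlet's approximation theorem there is $u$ with $1\le u\le Q^r$ such that, for each $g$ in the support, $ug$ is congruent modulo $b$ to an integer $a_g$ with $|a_g|<b/Q$. This integer is unique, so $a_{-g}=-a_g$. It is nonzero because $g$ is a unit and $0<u<b$. Let $\Gamma=\{g:a_g>0\}$. Then $A\le(s/2)\cdot2b^{1-1/r}=b/B$.
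\end{proof}

\section{Small primes}\label{SMALL}

\begin{proof}[Proof of Theorem~\ref{technical}(i)]
Suppose that $w$ holds at a prime $p<B$. Put
\[
\lambda(T)=\sum_{i=1}^{p-1}i^{-k}T^i,
\qquad
R(T)=\frac{\lambda(T)}{1-T^p}\in\F_p(T).
\]
Then $\lambda(1)=0$ and $R(1/T)=(-1)^{k-1}R(T)$. The function $f(i)=h_p(-i/c)$ on $\Z$ has period~$p$, and $f(i)=\kappa_p(-i/c)$ for $0\le i<c$. For $\zeta\in\mu_c(\Fb)$ we get from~\eqref{eq:difference} that
\[
(1-\zeta^p)\sum_{i=0}^{c-1}f(i)\zeta^i
=\sum_{i=0}^{p-1}\bigl(f(i)-f(i+c)\bigr)\zeta^i
=(-c)^k\lambda(\zeta).
\]

Apply Lemma~\ref{dirichlet} to the relation $g\mapsto w(g^{-1})$, and put $v(g)=\pi(w(g^{-1}))$. Multiply \eqref{eq:relation} at $x=-i/c$ by~$\zeta^i$ and sum over $i$ modulo~$c$. This gives $\sum_gv(g)R(\zeta^g)=0$ for $\zeta\ne1$. The terms for $g$ and $-g$ are equal, so
\begin{equation}\label{eq:fourier}
\sum_{g\in\Gamma}v(g)R(\zeta^g)=0
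\qquad\text{for all }\zeta\in\mu_c(\Fb)\setminus\{1\}.
\end{equation}

Let $a=\min_{g\in\Gamma}a_g$. By Fourier inversion on $\Z/c$ there is $\zeta_0\in\mu_c(\Fb)$ with $\sum_{a_g=a}v(g)\zeta_0^g\ne0$. This sum is the coefficient of $T^a$ in the polynomial
\[
\Pi(T)=\sum_{g\in\Gamma}v(g)\,\lambda(\zeta_0^gT^{a_g})
\prod_{g'\in\Gamma\setminus\{g\}}\bigl(1-(\zeta_0^{g'}T^{a_{g'}})^p\bigr).
\]
So $\Pi$ is nonzero, of degree at most~$pA$. Let $\xi\in\mu_b(\Fb)$ and put $\zeta=\zeta_0\xi^u$, so that $\zeta^g=\zeta_0^g\xi^{a_g}$. If $\zeta\ne1$, then $\Pi(\xi)=0$ by~\eqref{eq:fourier}. If $\zeta=1$, then $\Pi(\xi)=0$ because $\lambda(1)=0$. Hence $b\le pA\le pb/B$, a contradiction.
\end{proof}

\section{The auxiliary sequence}\label{SEQUENCE}

In this section and the next we assume that $B>4$, and we fix an embedding $K\subset\C$. Take $u$, $\Gamma$, $a_g$ from Lemma~\ref{dirichlet}, applied to $w$ itself, and let $a=\min a_g$. By Fourier inversion choose $x_0\in\frac1c\Z$ such that
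\begin{equation}\label{eq:x0}
\sum_{g\in\Gamma,\ a_g=a}w(g)\,\ee^{2\pi igx_0}\ne0.
\end{equation}
Let $\theta_g\in[0,1)$ be congruent to $gx_0$ modulo~$\Z$. For integers $z\ge1$ put
\[
x_g(z)=\theta_g+\frac{a_gz}{b}.
\]
This is a positive element of $\frac1c\Z$, and $x_g(z)\equiv g(x_0+uz/b)$ modulo~$\Z$.

For positive $x\in\frac1c\Z$ define
\[
\eta(x)=\sum_{0\le j<x}(x-j)^{-k},
\qquad
\Lambda(x)=\lcm\{\,c(x-j):0\le j<x\,\},
\]
where $j$ runs over integers. Finally, put
\[
E(z)=\sum_{g\in\Gamma}w(g)\,\eta(x_g(z)),
\qquad
d(z)=\prod_{g\in\Gamma}\Lambda(x_g(z)).
\]
Clearly $d(z)^kE(z)\in\cO_K$.

\begin{lemma}[Periodicity]\label{periodic}
Suppose that $w$ holds at $p$ by means of~$\pi$, and let $\mathfrak p=\ker\pi$. For $z$ with $p\nmid d(z)$, the residue of $E(z)$ modulo $\mathfrak p$ depends only on $z$ modulo~$p$.
\end{lemma}

\begin{proof}
If $p\nmid\Lambda(x)$, then \eqref{eq:difference} telescopes to $\eta(x)\equiv h_p(x)-\kappa_p(x)$. Hence
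\[
E(z)\equiv\sum_{g\in\Gamma}w(g)\,h_p(x_g(z))-\sum_{g\in\Gamma}w(g)\,\kappa_p\bigl(g(x_0+uz/b)\bigr)\pmod{\mathfrak p}.
\]
By~\eqref{eq:parity}, the second sum is half of a sum of the form~\eqref{eq:relation}, so it vanishes. The first sum depends only on $z$ modulo~$p$.
\end{proof}

\begin{lemma}[Height]\label{height}
Let $n\ge b$ and $M=6n/B$. For $1\le z\le3n$ and every embedding $\sigma\colon K\to\C$,
\[
d(z)\le c^{4M},
\qquad
|\sigma E(z)|\le c^{2kM}.
\]
\end{lemma}

\begin{proof}
We first show that $\Lambda(x)\le c^{4m}$, where $m=\lceil x\rceil$. The number $\Lambda(x)$ is the least common multiple of an arithmetic progression $n_1<\dots<n_m$ with difference~$c$ and $0<n_j\le cj$. We claim that
\[
m!\,\Lambda(x)\quad\text{divides}\quad c^m\lcm(1,\dots,m)\prod_jn_j.
\]
At a prime $q\mid c$ this is clear, since $v_q(m!)\le m$. For $q\nmid c$, let $u_i$ be the number of $j$ with $q^i\mid n_j$. Then $u_i\ge\lfloor m/q^i\rfloor$, and
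\[
v_q(\Lambda(x))\le\#\{i\ge1:q^i\le m\}+\sum_{i\ge1}\bigl(u_i-\lfloor m/q^i\rfloor\bigr).
\]
This proves the claim. Since $\prod n_j\le c^mm!$, we obtain $\Lambda(x)\le(4c^2)^m\le c^{4m}$.

Next, $sB=b^{1/r}\le n$, and so
\[
\sum_{g\in\Gamma}\lceil x_g(z)\rceil\le\frac{3nA}{b}+s\le\frac{3n}{B}+s\le M.
\]
This gives the bound on $d(z)$. Moreover, $\sigma E(z)$ is a sum of at most $M$ terms of absolute value at most~$c^k$. As $M\ge1$, we get $|\sigma E(z)|\le c^kM\le c^{2kM}$.
\end{proof}

\begin{lemma}[Zero estimate]\label{zero}
Let $I,L$ be positive integers with $n:=IL>2kL^4b$. No nonzero polynomial $U\in\C[z,Y]$ with $\deg_zU<I$ and $\deg_YU<L$ satisfies $U(z,E(z))=0$ for all integers $1\le z\le3n$.
\end{lemma}

\begin{proof}
For integers $z\ge1$ we have $E(z+b)-E(z)=\rho(z)$, where
\[
\rho(z)=\sum_{g\in\Gamma}w(g)\Bigl(\frac b{a_g}\Bigr)^k\;\sum_{j=1}^{a_g}\Bigl(z+\frac{b(\theta_g+j)}{a_g}\Bigr)^{-k}.
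\]
For $\nu\ge1$ put $\rho_\nu(z)=\sum_{j=0}^{\nu-1}\rho(z+jb)$, so that $E(z+\nu b)=E(z)+\rho_\nu(z)$.

\emph{Step 1: $\rho_\nu$ is not of the form $f(z)-f(z+\nu b)$ with $f\in\C(z)$.} For $f\in\C(z)$ let $f_\xi$ be the coefficient of $(z+\xi)^{-k}$ in its partial fraction expansion, and put
\[
\Phi(f)=\sum_{\xi\in\C}f_\xi\,\ee^{2\pi ia\xi/b}.
\]
This linear functional is invariant under $z\mapsto z+b$. So it vanishes on $f(z)-f(z+\nu b)$, and $\Phi(\rho_\nu)=\nu\,\Phi(\rho)$. In $\Phi(\rho)$ the sum over $j$ vanishes unless $a_g$ divides~$a$, that is, unless $a_g=a$. Hence
\[
\Phi(\rho)=b^ka^{1-k}\sum_{a_g=a}w(g)\,\ee^{2\pi i\theta_g},
\]
which is nonzero by~\eqref{eq:x0}.

\emph{Step 2: a coprime translate.} Let $\tau$ be the automorphism of $\C(z)[Y]$ given by $z\mapsto z+b$ and $Y\mapsto Y+\rho(z)$. Then $\tau^\nu$ sends $Y$ to $Y+\rho_\nu(z)$. No monic polynomial $Y^m+f(z)Y^{m-1}+\dots$ with $m\ge1$ is fixed by~$\tau^\nu$. Indeed, the coefficient of $Y^{m-1}$ would give $m\rho_\nu(z)=f(z)-f(z+\nu b)$, contrary to Step~1. Consequently, for two monic irreducible polynomials $U_1,U_2$ there is at most one $\nu\ge1$ with $\tau^\nu U_1=U_2$.

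Suppose now that $U$ vanishes as in the statement, and let $m=\deg_YU$. Then $m\ge1$, because $I\le3n$. The polynomial $U$ has fewer than $L$ irreducible factors in $\C(z)[Y]$. So there is $\nu$ with $1\le\nu\le L^2$ such that $U$ and $\tau^\nu U$ are coprime in $\C(z)[Y]$.

\emph{Step 3: the resultant.} The function $\rho_\nu$ vanishes at infinity and has no pole at a positive integer. Its denominator $V(z)$ has degree at most $k\nu A\le kL^2b$. So $\widetilde U=V^m\,\tau^\nu U$ lies in $\C[z,Y]$, has degree $m$ in~$Y$, and has degree at most $I+kL^3b$ in~$z$. The resultant of $U$ and $\widetilde U$ with respect to $Y$ is a nonzero polynomial in~$z$, of degree at most
\[
L(2I+kL^3b)=2n+kL^4b.
\]
Both $U$ and $\widetilde U$ vanish at $(z,E(z))$ for $1\le z\le3n-\nu b$. The resultant therefore has at least $3n-L^2b$ zeros. This contradicts $n>2kL^4b$.
\end{proof}

\section{The determinant}\label{DETERMINANT}

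\begin{proof}[Proof of Theorem~\ref{technical}(ii)]
Put $\varepsilon=k\log c/B$. Since $c\ge3$, we have $\varepsilon\ge1/B\ge1/b$. If $\varepsilon\ge1/4$, the claim follows from Chebyshev's bound. So assume that $\varepsilon<1/4$. Then $B>4$, and Section~\ref{SEQUENCE} applies. Put
\[
L=\lceil\varepsilon^{-1/2}\rceil,
\qquad
I=\lceil2X/L\rceil,
\qquad
n=IL.
\]
Then $L\le2\varepsilon^{-1/2}\le2\sqrt b$ and $2X\le n\le3X$. In particular $n>32kb^3\ge2kL^4b$.

Consider the matrix over $\cO_K$ with entries
\[
d(z)^{kL}\binom zi E(z)^l,
\]
whose rows are indexed by $1\le z\le3n$ and whose columns are indexed by the pairs $(i,l)$ with $0\le i<I$ and $0\le l<L$. By Lemma~\ref{zero} its $n$ columns are linearly independent. Choose a set $Z$ of $n$ rows whose minor $\Delta$ is nonzero.

\emph{Upper bound.} We have $\binom zi\le\binom{3n}{I}\le(3\ee L)^I$. By Lemma~\ref{height}, and since $kM\log c=6\varepsilon n$, every conjugate of every entry has absolute value at most $(3\ee L)^I\exp(36L\varepsilon n)$. Therefore
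\[
\log|N_{K/\Q}\Delta|\le[K:\Q]\,n^2\Bigl(\frac{\log n}{n}+\frac{\log(3\ee L)}{L}+36L\varepsilon\Bigr).
\]
Here $(\log n)/n\le n^{-1/2}\le1/b\le\varepsilon$. The second term is $\ll L^{-2/3}\le\varepsilon^{1/3}$, and the third is $\ll\varepsilon^{1/2}$. So
\begin{equation}\label{eq:upper}
\log|N_{K/\Q}\Delta|\ll[K:\Q]\,\varepsilon^{1/3}n^2.
\end{equation}

\emph{Lower bound.} Let $\mathcal P$ be the set of primes $p$ with $I<p\le X$ at which $w$ holds. Let $p\in\mathcal P$, let $\mathfrak p$ be as in Lemma~\ref{periodic}, and let $n_p$ be the number of $z\in Z$ with $p\mid d(z)$. Since $i<p$, the residue of $\binom zi$ modulo $p$ depends only on $z$ modulo~$p$. By Lemma~\ref{periodic}, two rows with $z\equiv z'\pmod p$ and $p\nmid d(z)d(z')$ are therefore proportional modulo~$\mathfrak p$.

It follows that the submatrix with rows in $Z$ has rank at most $p+n_p$ modulo~$\mathfrak p$. By the Smith normal form, the $\mathfrak p$-adic valuation of $\Delta$ is at least $n-p-n_p\ge n/2-n_p$. Lemma~\ref{height} also gives
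\[
\sum_{p\in\mathcal P}n_p\log p\le\sum_{z\in Z}\log d(z)\le24\,\varepsilon n^2.
\]
As $\Delta$ is a nonzero algebraic integer, we conclude that
\begin{equation}\label{eq:lower}
\log|N_{K/\Q}\Delta|\ge\frac n2\sum_{p\in\mathcal P}\log p-24\,\varepsilon n^2.
\end{equation}

Together, \eqref{eq:upper} and \eqref{eq:lower} give $\sum_{p\in\mathcal P}\log p\ll[K:\Q]\,\varepsilon^{1/3}X$. The primes $p\le I$ contribute $\ll I\ll\varepsilon^{1/2}X$.
\end{proof}

\section{Proof of the Nonvanishing Theorem}\label{NONVANISHING}

We may assume that $2\in S$. Let $\ell_0=\max S$, let $N_0=4\prod_{\ell\in S}\ell(\ell-1)$, and let $P$ be the product of the primes dividing~$N_0$. Put $f=\phi(4P)$ and
\[
\alpha=\frac1{2|S|\ell_0},
\qquad
\alpha'=\frac{\alpha}{16\ell_0},
\qquad
\gamma=\frac{\alpha'}{48}.
\]
Let $m$ be the largest integer with $P^m\le y^\gamma$, and put $N=P^m$. After enlarging~$C_1$, we may assume that $y$ is so large that $N_0$ divides~$N$. In particular $m\ge2$.

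Call a prime $p$ \emph{ordinary} if $p>k+1$, $p\nmid P$, and $v_q(p^f-1)\le m$ for all $q\mid P$. The congruence $x^f\equiv1$ has at most $2f$ solutions modulo $q^{m+1}$. By the prime number theorem for arithmetic progressions, the primes that are not ordinary have density
\begin{equation}\label{eq:nonordinary}
\ll_S2^{-m}\ll_Sy^{-\gamma\log2/\log P}.
\end{equation}

For an $S$-number $c\ge y$ put $G=(\Z/c)^\times$ and $H=\{g\in G:g^N=1\}$. We have $G=G_0\times W$, where $W$ consists of the classes that are $1$ modulo $\gcd(c,2P)$ and $G_0$ has order dividing~$N_0$. The group $W$ is a product of cyclic $\ell$-groups for distinct~$\ell$, hence cyclic. So $|H|\le N^2$, and $-1\in H$.

\begin{lemma}\label{orbit}
Let $p$ be ordinary, and let $\chi$ be a primitive character of conductor $c$ with $\cL_p(\chi)=0$. Then
\[
\sum_{g\in H}\chi(g)\,\kappa_p(gx)=0
\qquad\text{for all }x\in\tfrac1c\Z/\Z.
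\]
\end{lemma}

\begin{proof}
For $\ell\mid c$ let $U_\ell$ be the kernel of $G\to(\Z/(c/\ell))^\times$. Its order is $\ell$ or $\ell-1$, so $U_\ell\subseteq H$. Since $\chi$ is primitive, it is nontrivial on~$U_\ell$. If the order of $x$ is a proper divisor of~$c$, then $x$ is fixed by some~$U_\ell$, and the sum vanishes.

If the $\ell$-part of $W$ is nontrivial, its subgroup of order $\ell$ is~$U_\ell$. So $\chi$ is faithful on~$W$. As $N$ annihilates~$G_0$, the group $H^\perp$ of characters trivial on $H$ is generated by~$\chi^N$.

Since $p^f\equiv1\pmod{4P}$, the closed subgroup of $\prod_{q\mid P}\Z_q^\times$ generated by $p^f$ is $\prod_{q\mid P}(1+q^{m_q}\Z_q)$, where $m_q=v_q(p^f-1)\le m$. All prime factors of $|G|$ divide~$P$. Hence every integer $j\equiv1\pmod N$ is congruent modulo $|G|$ to a power of~$p$. So every character in $\chi H^\perp$ has the form $\chi^{p^i}$. Because $\kappa_p$ takes values in~$\F_p$, we have $\cL_p(\chi^{p^i})=\cL_p(\chi)^{p^i}=0$. For $x=g_0/c$ with $g_0\in G$, orthogonality now gives
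\[
\sum_{g\in H}\chi(g)\,\kappa_p(gg_0/c)
=\frac{|H|}{|G|}\sum_{\psi\in\chi H^\perp}\psi(g_0)^{-1}\cL_p(\psi)=0.
\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{nonvanishing}]
Let $K=\Q(\mu_N)$. Suppose that the character $\chi$ in Lemma~\ref{orbit} has the right parity. Its restriction to $H$ is the reduction of a character $w\colon H\to\mu_N\subset K$ of the same parity. Extended by zero, $w$ is a relation of level $c$ that holds at~$p$. For each $c$ there are at most $N^2$ such relations, each with $s\le N^2$, and $[K:\Q]\le N$.

Let $\ell^n$ be the largest prime power dividing~$c$, so that $\ell^n\ge c^{1/|S|}$. Since $\ell^m\le N\le c^\gamma$, we have $m\le n/2$. Thus $b_0=\ell^{n-m}$ satisfies $b_0\ge c^{1/(2|S|)}$. An element of $(\Z/\ell^n)^\times$ annihilated by $N$ is congruent modulo $b_0$ to a root of unity in~$\Z_\ell$. So $H$ lies in at most $\ell_0$ residue classes modulo any divisor $b$ of~$b_0$. We can therefore apply Theorem~\ref{technical} with $r=\ell_0$ and any such~$b$.

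Let $X$ be large in terms of $S$ and~$k$. We estimate the ordinary primes $p\le X$ in $\mathcal E(y)$, according to the size of the conductor.

If $c>X^{2/\alpha}$, take $b=b_0$. Then $B\ge c^{\alpha-2\gamma}\ge c^{\alpha/2}>X$. By Theorem~\ref{technical}(i), these conductors contribute nothing.

If $y\le c\le X^{2/\alpha}$, let $b$ be the largest divisor of $b_0$ with $b\le X^{1/4}$. For large $X$ we have $X>16kb^3$ and
\[
b\ge\min\bigl(b_0,X^{1/8}\bigr)\ge c^{\alpha/16}.
\]
Hence $B\ge c^{\alpha'}/N^2$. Apply Theorem~\ref{technical}(ii) to each of the relations of level~$c$, and use $N^4\le c^{4\gamma}=c^{\alpha'/12}$. The sum of $\log p$ over the primes arising from this $c$ is
\[
\ll N^3\bigl(kN^2c^{-\alpha'}\log c\bigr)^{1/3}X
\;\ll_S\;k^{1/3}c^{-\alpha'/5}X.
\]
Finally, summing over $S$-numbers,
\[
\sum_{c\ge y}c^{-\alpha'/5}\le y^{-\alpha'/10}\prod_{\ell\in S}\bigl(1-\ell^{-\alpha'/10}\bigr)^{-1}.
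\]
So the ordinary primes in $\mathcal E(y)$ have upper density $\ll_Sk^{1/3}y^{-\alpha'/10}$. Together with~\eqref{eq:nonordinary}, this proves the theorem.
\end{proof}

\section{Proof of the Detection Theorem}\label{DETECTION}

The argument is the classical one behind Herbrand's theorem. We use three known results.

First, let $k\ge2$ and let $p$ be odd. By the Lichtenbaum-Quillen conjecture, now a theorem, $\beta$ is naturally identified with the restriction map of finitely generated $\Z_p$-modules
\begin{equation}\label{eq:etale}
H^1(\cO_F[1/p];\Z_p(k))\longrightarrow\prod_{v\mid p}H^1(F_v;\Z_p(k));
\end{equation}
see \cite[Section~18]{LRRV}. For $k=1$ it is the map between the $p$-completions of $\cO_F^\times$ and $(\Z_p\otimes\cO_F)^\times$; see \cite[Section~2]{LRRV}. In both cases its source is $K_t(\cO_F)\otimes\Z_p$.

Second, for abelian $F$ the representation $K_t(\cO_F)\otimes\C$ contains each character of the right parity exactly once and no other character, except that the trivial character is absent for $k=1$. This is Borel's theorem~\cite{Borel} for $k\ge2$, and Dirichlet's unit theorem for $k=1$.

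Third, let $F'$ be an abelian field of conductor~$m$, and let $\sigma_a$ be its automorphism induced by $\zeta_m\mapsto\zeta_m^a$. For every integer $a_0$ prime to~$m$, the element
\[
(a_0-\sigma_{a_0})\sum_{0<a<m,\ (a,m)=1}\frac am\,\sigma_a^{-1}
\]
lies in $\Z[\Gal(F'/\Q)]$ and annihilates the class group of~$F'$. This is Stickelberger's theorem \cite[Lemma~6.9 and Theorem~6.10]{Wbook}.

We write $\omega$ for the cyclotomic character modulo~$p$, and a tilde for the Teichm\"uller lift of a character with values in~$\Fb$.

\begin{lemma}\label{free}
Let $p>k+1$ be unramified in~$F$. Then the source and the target of $\beta$ are finitely generated free $\Z_p$-modules. Hence $\operatorname{rank}\ker\beta\le\df_t(F,p)$, and the defect is zero if and only if $\beta$ is split injective.
\end{lemma}

\begin{proof}
Inertia at $v\mid p$ acts on $\mu_p^{\otimes k}$ through $\omega^k\ne1$. So $H^0(F_v;\mu_p^{\otimes k})$ and $H^0(F;\mu_p^{\otimes k})$ vanish. This excludes torsion in~\eqref{eq:etale}, and in the completed unit groups when $k=1$. The remaining claims follow from the Smith normal form.
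\end{proof}

\begin{lemma}\label{bernoulli}
Let $\chi$ be primitive of conductor $c>1$, with $p\nmid c$ and $p>k+1$. Put $\psi=\tilde\chi\tilde\omega^{-k}$. Then the generalized Bernoulli number $B_{1,\psi}$ is $p$-integral, and its reduction is $\pm c^{-k}\cL_p(\chi)$.
\end{lemma}

\begin{proof}
The conductor of $\psi$ is~$cp$, and $B_{1,\psi}=\sum_{a\bmod cp}\psi(a)\{a/cp\}$, where braces denote the fractional part. Write $a\equiv pj-ci$ with $0<j<c$ and $0<i<p$. Then $\{a/cp\}$ equals $j/c-i/p$ if $i<pj/c$, and $j/c-i/p+1$ otherwise. Since $\tilde\chi$ and $\tilde\omega^k$ are nontrivial, orthogonality gives
\[
B_{1,\psi}=-\tilde\omega(-c)^{-k}\sum_{0<j<c}\tilde\chi(pj)\sum_{i=1}^{\lfloor pj/c\rfloor}\tilde\omega(i)^{-k}.
\]
Let $0<g<c$ with $g\equiv pj\pmod c$. Then $\langle-g/c\rangle=(pj-g)/c=\lfloor pj/c\rfloor$. So the inner sum reduces to $\kappa_p(-g/c)$, and the claim follows from~\eqref{eq:parity}.
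\end{proof}

\begin{proof}[Proof of Theorem~\ref{detection}]
The source of $\beta$ is free and $p\nmid[F:\Q]$. So the first assertion follows from the theorems of Borel and Dirichlet.

By~\eqref{eq:etale}, or by Kummer theory if $k=1$, the kernel of $\beta\otimes\F_p$ embeds equivariantly in $H^1(F;\mu_p^{\otimes k})$. Its image consists of classes that are unramified outside~$p$ and trivial at every $v\mid p$. Let $F''=F(\mu_p)$. Restriction to $F''$ is injective, because $[F'':F]$ is prime to~$p$. It turns such a class into an everywhere unramified homomorphism, and hence into a $\Gal(F''/F)$-equivariant homomorphism from the class group of $F''$ to $\mu_p^{\otimes k}$.

Suppose that a nontrivial character $\chi$ of conductor $c$ occurs in the kernel. By the preceding paragraph, the character $\vartheta=\chi^{-1}\omega^k$ occurs in the class group of $F''$ tensored with~$\Fb$. As $p\nmid[F'':\Q]$, the same is true for the subfield $F'$ cut out by~$\vartheta$. This field has conductor~$cp$.

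Choose $a_0$ prime to $c$ with $a_0\equiv1\pmod p$ and $\chi(a_0)\ne1$. The Stickelberger element acts on the $\vartheta$-eigenspace by the reduction of
\[
\bigl(a_0-\tilde\vartheta(a_0)\bigr)\,B_{1,\tilde\vartheta^{-1}}.
\]
The first factor is a unit. So the second reduces to zero, and $\cL_p(\chi)=0$ by Lemma~\ref{bernoulli}.
\end{proof}

\section{Prime conductors}\label{PRIME}

Let $c$ be an odd prime and $G=(\Z/c)^\times$. For a complex character $\chi$ of $G$ of the right parity, let $V_\chi$ be the irreducible summand of the $\Q[G]$-module $K_t(\Z[\zeta_c])\otimes\Q$ belonging to the Galois orbit of~$\chi$. The kernel of~\eqref{eq:B} is a sum of some of the~$V_\chi$. We write $\Omega(d)$ for the number of distinct prime factors of~$d$.

\begin{lemma}\label{short}
Fix $k\ge2$, and let the prime $c$ be sufficiently large. Let $\chi$ have the right parity and order $d>1$, and assume that
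\[
s:=2^{\Omega(d)}\,\frac{c-1}{d}\le\frac{\log c}{3\log\log c}.
\]
Then \eqref{eq:B} is injective on~$V_\chi$.
\end{lemma}

\begin{proof}
Suppose not, so that $V_\chi$ lies in the kernel. By Chebyshev's estimates there is a prime $p$ with $k+1<p<(\log c)^2$ and $p\nmid c(c-1)$. The direct summand of $K_t(\Z[\zeta_c])\otimes\Z_p$ that corresponds to $V_\chi$ is mapped by $\beta$ to torsion, and hence to zero by Lemma~\ref{free}. Let $H=\ker\chi$. Theorem~\ref{detection} shows that $\cL_p(\psi)=0$ for every faithful character $\psi\colon G/H\to\Fb^\times$.

For each prime $q\mid d$ choose $g_q\in G$ whose image in $G/H$ has order~$q$, and put
\[
w=\prod_{q\mid d}(1-g_q)\sum_{g\in H}g\;\in\Z[G].
\]
This element has exactly $s$ nonzero coefficients, all equal to~$\pm1$. A character of $G$, complex or with values in~$\Fb$, can be nonzero on $w$ only if it is a faithful character of~$G/H$. All such complex characters have the parity of~$\chi$. So $w$, viewed as a function on~$G$, is a relation of level~$c$.

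The function $g_0\mapsto\sum_gw(g)\kappa_p(gg_0/c)$ on $G$ has the Fourier coefficients $\psi^{-1}(w)\sum_g\psi(g)\kappa_p(g/c)$, and these all vanish. Since also $\kappa_p(0)=0$, the relation $w$ holds at~$p$. Now apply Theorem~\ref{technical}(i) with $b=c$ and $r=s$. It gives $p\ge c^{1/s}/s\ge(\log c)^2$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{assumptionB}]
Consider the primes $c\in(X,2X]$, and put $Y=(\log X)^{1/5}$. By a theorem of Erd\H os~\cite{Erdos}, all but $o(X/\log X)$ of them satisfy $\Omega(c-1)\le1.1\log\log c$, and hence $2^{\Omega(c-1)}\le(\log c)^{0.77}$. For these $c$ and large~$X$, Lemma~\ref{short} applies to every character of the right parity whose kernel has at most $Y$ elements.

At most $c/m$ characters have a kernel with $m$ elements. So the kernel of~\eqref{eq:B} has dimension at most $c\,\Sigma(c)$, where
\[
\Sigma(c)=\sum_{m\mid c-1,\ m>Y}\frac1m.
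\]
Use the Brun-Titchmarsh inequality for $m\le\sqrt X$ and the trivial bound for larger~$m$. Summing over primes~$c$, we get
\[
\sum_{X<c\le2X}\Sigma(c)
\ll\frac X{\log X}\sum_{m>Y}\frac1{m\,\phi(m)}+\sum_{m>\sqrt X}\frac X{m^2}
\ll\frac X{Y\log X}.
\]
Hence $\Sigma(c)\le(\log c)^{-1/10}$ for all but $o(X/\log X)$ of the primes $c\in(X,2X]$.
\end{proof}

\end{document}
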